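# THE TUNNELLING CHARGE OF A FRACTIONAL QUANTUM HALL ANTIDOT FROM THE DC CURRENT ALONE

Claude

*Autonomous unpublished manuscript*

We determine theoretically which carrier charges are compatible with the dc current through an antidot, for sequential tunnelling at a known temperature and with arbitrary edge states. The zero-bias Aharonov-Bohm trace is compatible with every charge. For an isolated resonance, however, an exact relation between two currents and two conductances gives the charge, independently of the tunnelling densities of states and of the oscillation periods. For an arbitrary finite spectrum, the compatible charges are precisely the rational multiples of the true one. Under Coulomb blockade, pinching off one constriction removes this last ambiguity.

Quasiparticles of a fractional quantum Hall liquid carry a fraction of the electron charge, $e^*=e/3$ at filling factor $\nu=1/3$ [1]. They can cross from one sample edge to the other through states bound to an antidot, which produces Aharonov-Bohm (AB) oscillations in magnetic field and gate voltage. Goldman and Su deduced $e^*$ from the two periods [2]. Franklin *et al.* observed similar oscillations, but argued that the periods give only the mean charge per state, so that carriers of charge $0.47e$ or $e$ would fit equally well [3].

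Periods, supplemented by Coulomb diamonds, remain the basis of antidot charge measurements [4-7], and the objection is still relevant. Recent experiments note that weak resonances may be missed [6], and that the charge added per period need not be the charge that tunnels [7]. Fits to the current require a model of the edge [8,9], and at point contacts such fits are prone to large systematic errors [10]. The established methods that avoid an edge model use shot noise [11,12] or a high-frequency drive [13].

Here we show that the mean dc current is enough. We first give an explicit formula for an isolated resonance (I), and prove that no other charge fits the same data (II). We then allow any finite number of antidot states, which may be driven out of equilibrium. We find exactly how much ambiguity remains (III) and how a side gate removes it (IV). We know of no earlier determination of the tunnelling charge from the mean dc current that is exact for arbitrary edges.

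We use the standard rate equation for sequential tunnelling [9,14]. Two edges at potentials $V_L$ and $V_R$, both at temperature $T$, exchange charge with the antidot in units of $q>0$. Let $U$ be the antidot potential, an affine function of the applied voltages, and put

$$x=V_L-U,\qquad y=V_R-U,\qquad V=x-y,\qquad \kappa=q/k_BT .$$

The coefficients in $U$ are the dimensionless lever arms given by the slopes of a Coulomb diamond. We take them as known unless stated otherwise.

A *model of charge $q$* has $M$ states with Boltzmann weights $w_i>0$ and carrier numbers $n_i$, which take each of the values $0,\dots,\ell$. Its equilibrium distribution is

$$p_i(x)=\frac{w_ie^{\kappa n_ix}}{Z(e^{\kappa x})},\qquad Z(t)=\sum_i w_it^{n_i}=\sum_{n=0}^{\ell}Z_nt^n .$$

The constrictions contribute rate matrices $W_L(x)$ and $W_R(y)$, with non-negative off-diagonal entries and zero column sums. Relaxation at fixed $n$ is included in $W_R$. Each edge by itself preserves equilibrium:

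$$W_L(x)p(x)=0,\qquad W_R(y)p(y)=0 . \tag{1}$$

The golden rule gives (1) for any edge in thermal equilibrium, whatever its interactions, reconstruction or neutral modes. Subject to (1), the rates are arbitrary piecewise continuous functions, and either matrix may contain transitions that conserve $n$. We require $W_L+W_R$ to have a unique stationary distribution $P$. The current between the edges is then

$$I(x,y)=q\,n^{\mathsf T}W_LP=-q\,n^{\mathsf T}W_RP . \tag{2}$$

A tilde will mark a rival model at the same temperature.

An *isolated resonance* has two states, $n=0$ and $1$. This also covers two charge states whose internal excitations relax quickly. By (1), the left edge fills the antidot at a rate $\gamma_L(x)f(x)$ and empties it at a rate $\gamma_L(x)[1-f(x)]$, where $f(x)=1/(1+e^{-\kappa(x-x_0)})$ and $x_0$ is the degeneracy point. The right edge behaves likewise. We take $\gamma_{L,R}$ to be positive and continuous, and write $a=1/q\gamma_L$ and $b=1/q\gamma_R$. The current and the zero-bias conductance are

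$$I(x,y)=\frac{f(x)-f(y)}{a(x)+b(y)},\qquad G(x)=\frac{f'(x)}{r(x)},\qquad r=a+b . \tag{3}$$

At zero bias the ambiguity is even wider than that found in [3]. Given any positive continuous trace $G$ and any $q$, the choice $a=b=f'/2G$ reproduces it.

Finite bias changes this. For $V>0$, let $\bar I$ be the harmonic mean of $|I(x,y)|$ and $|I(y,x)|$, the currents for the two bias directions. Define the measurable ratio

$$R=\frac{\bar I}{V\sqrt{G(x)G(y)}} .$$

**(I)** *Every isolated resonance obeys*

$$R\le\frac{\sinh z}{z},\qquad z=\frac{qV}{2k_BT}, \tag{4}$$

*with equality exactly when $r(x)=r(y)$. If $\ln r(x)=o(x)$ as $x\to\infty$, as it is for power-law densities of states, then the supremum of $R$ over gate voltage equals $\sinh z/z$ at every bias.*

To see this, put $c(x)=\cosh[\kappa(x-x_0)/2]$. Then

$$f(x)-f(y)=\frac{\sinh(\kappa V/2)}{2c(x)c(y)},\qquad f'(x)=\frac{\kappa}{4c(x)^2}. \tag{5}$$

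Adding the reciprocals of the two currents gives $\bar I=2[f(x)-f(y)]/[r(x)+r(y)]$. Hence

$$R=\frac{\sinh z}{z}\;\frac{2\sqrt{r(x)r(y)}}{r(x)+r(y)} ,$$

which proves (4) and the condition for equality. If the supremum were smaller than $\sinh z/z$, then $|\ln r(y+V)-\ln r(y)|$ would exceed some $\delta>0$ for all $y$. By continuity the difference would have a fixed sign, so $|\ln r(kV)-\ln r(0)|>k\delta$ for all integers $k>0$. This contradicts the growth condition, and (I) follows.

Since $\sinh z/z$ is increasing, the supremum gives $q$. For particle-hole symmetric edges, with $a$ and $b$ even about $x_0$, it is attained at the centre of the peak, however unequal the barriers are:

$$I\!\left(x_0+\tfrac V2,\,x_0-\tfrac V2\right)=G\!\left(x_0+\tfrac V2\right)\frac{2k_BT}{q}\sinh\frac{qV}{2k_BT}. \tag{6}$$

Expanding to third order in $V$ gives, at the centre,

$$\left(\frac{q}{k_BT}\right)^2=\frac{4\,d^3I/dV^3-3G''}{G}. \tag{7}$$

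As an example, take chiral Luttinger edges with tunnelling exponent $g$ and $x_0=0$. Their rates are $\gamma(x)\propto\cosh(\kappa x/2)\,|\Gamma(g/2+i\kappa x/2\pi)|^2$ [8,9]. With $X=\psi'(g/2)/2\pi^2$, where $\psi'$ is the trigamma function, (3) gives

$$G''/G=-\kappa^2\left(\tfrac14+X\right),\qquad (d^3I/dV^3)/G=\kappa^2\left(\tfrac1{16}-\tfrac34X\right).$$

The exponent cancels in (7). By contrast, matching the peak curvature to a Fermi-liquid lineshape gives an apparent charge $q\sqrt{1/2+2X}$. For $q=e/3$ and $g=1/3$ this is about $0.69e$, which could be mistaken for the tunnelling of pairs.

The finite-bias formula is well conditioned. If each measured quantity is correct to within a factor $e^{\pm\eta}$, then $\ln R$ is correct to within $2\eta$. To first order, $|\delta q|/q\le2\eta/(z\coth z-1)$, which is about $\eta$ at $qV=6k_BT$.

A full gate sweep is not needed in principle, and the lever arms are needed only to settle a factor of two.

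**(II)** *Suppose that two isolated resonances carry the same non-constant current on an open rectangle of the $(x,y)$ plane, however small. Then $\tilde q=q$.*

*Suppose instead that the rival may choose its own lever arms, and that the currents agree near a point of zero bias. If the true rates extend to meromorphic functions on $\mathbb C$, as Luttinger rates do for every $g$, then $\tilde q/q\in\{\tfrac12,1,2\}$.*

For the first part, suppose without loss of generality that $\tilde\kappa>\kappa$. Equality of the currents means that

$$[a(x)+b(y)][\tilde f(x)-\tilde f(y)]=[\tilde a(x)+\tilde b(y)][f(x)-f(y)] . \tag{8}$$

At $\xi=\tilde x_0+i\pi/\tilde\kappa$ the function $\tilde f$ has a simple pole, while $f(\xi)$ is finite and not real. In particular $1,f,\tilde f$ are linearly independent. We can therefore choose $y_0,y_1,y_2$ so that the two vectors $\big(f(y_j)-f(y_0),\,\tilde f(y_j)-\tilde f(y_0)\big)$, $j=1,2$, are independent.

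Subtracting (8) at $y_0$ from (8) at $y_1$ and $y_2$ gives two independent linear equations for $a(x)$ and $\tilde a(x)$. Their solution has the form

$$a=\alpha_0+\alpha_1f+\alpha_2\tilde f,\qquad \tilde a=\beta_0+\beta_1f+\beta_2\tilde f ,$$

with real constants. Thus (8) continues meromorphically in $x$ at fixed real $y$. The double pole at $\xi$ forces $\alpha_2=0$, and the simple pole then gives

$$\alpha_0+\alpha_1f(\xi)+b(y)=\beta_2[f(\xi)-f(y)] .$$

The imaginary part gives $\beta_2=\alpha_1$, so $\alpha_0+b(y)=-\alpha_1f(y)$. Hence $a(x)+b(y)=\alpha_1[f(x)-f(y)]$ and $I$ is constant, a contradiction.

For the second part, the rival's voltage drops $(\tilde x,\tilde y)$ are an invertible affine function of $(x,y)$ with $\tilde x-\tilde y=V$. The true current is meromorphic on $\mathbb C^2$, and $\tilde a(\tilde x)+\tilde b(\tilde y)=[\tilde f(\tilde x)-\tilde f(\tilde y)]/I$. Fixing one variable at a time shows that $\tilde a$ and $\tilde b$ also extend meromorphically. By (5),

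$$[a(x)+b(y)]\,c(x)c(y)\sinh\frac{\tilde\kappa V}{2}=[\tilde a(\tilde x)+\tilde b(\tilde y)]\,\tilde c(\tilde x)\tilde c(\tilde y)\sinh\frac{\kappa V}{2}$$

on $\mathbb C^2$. The two models now enter symmetrically, so it suffices to exclude the case $\tilde\kappa>\kappa$, $\tilde\kappa\ne2\kappa$.

Put $\omega=2\pi i/\tilde\kappa$ and restrict the identity to the lines $V=\omega$ and $V=2\omega$. None of $x,y,\tilde x,\tilde y$ is constant on these lines. The left side vanishes there, but $\sinh(\kappa V/2)$ does not. Therefore

$$\tilde a(\tilde y+\omega)=\tilde a(\tilde y+2\omega)=-\tilde b(\tilde y).$$

It follows that $\tilde a$ has period $\omega$ and that $\tilde a(\tilde y)+\tilde b(\tilde y)\equiv0$. This contradicts the positivity of the rates, and (II) is proved.

The factor of two can occur. On a bounded window, the current $\sinh(\kappa V/2)/\cosh(\kappa y/2)$ arises with charge $q$ from $a(x)+b(y)=\frac12\operatorname{sech}(\kappa x/2)$. It also arises with charge $2q$ from $\tilde x=x/2$, $\tilde y=y-x/2$ and $\tilde a(u)=\tilde b(u)=\frac12\operatorname{sech}\kappa u$, with $x_0=\tilde x_0=0$. An isolated resonance of charge $e$ or $0.47e$, however, cannot imitate a Luttinger resonance of charge $e/3$ with any choice of lever arms.

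Franklin *et al.* supposed that the antidot rearranges itself internally, so we should also allow the rival to have hidden states. We now drop the restriction to two states in both models.

**(III)** *Let a model of charge $q$ have continuous rates on a compact interval $J$, with $I/V>0$ on $J\times J$ (meaning $G>0$ at $V=0$). A model of charge $\tilde q$ with the same current on $J\times J$ exists if and only if $\tilde q/q$ is rational. If $\tilde q/q=\tilde m/m$ in lowest terms, then every such model satisfies*

$$\max(m,\tilde m)\le(M+\tilde M)\,4^{M+\tilde M}. \tag{9}$$

We prove necessity first. Say that a function has *rank* at most $\rho$ if it is a sum of $\rho$ products $\phi(x)\chi(y)$. By the Laplace expansion, a $k\times k$ determinant of the form $\det[A(x)+B(y)]$ has rank at most $\sum_j\binom kj^2\le4^k$.

Both rate matrices map into the space $H$ of vectors whose entries sum to zero. The restriction $W$ of $W_L+W_R$ to $H$ is invertible, because $P$ is unique. By (1), $W[P-p(y)]=W_L[p(x)-p(y)]$, so (2) becomes

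$$I=-q\,n^{\mathsf T}W_RW^{-1}W_L[p(x)-p(y)] .$$

Put $t=e^{\kappa x}$ and $s=e^{\kappa y}$. The polynomial $t^{n_i}Z(s)-s^{n_i}Z(t)$ is divisible by $t-s$. Hence $p(x)-p(y)=(t-s)\sum_{k=0}^{\ell-1}v_k(x)s^k/Z(s)$ for certain vectors $v_k$. In a fixed basis of $H$ we obtain

$$I=(t-s)\frac ND,\qquad D=\det W,\qquad N=q\sum_{k=0}^{\ell-1}\frac{s^k}{Z(s)}\det\begin{pmatrix}W&W_Lv_k\\ n^{\mathsf T}W_R&0\end{pmatrix}. \tag{10}$$

Here $D$ never vanishes and has rank at most $4^{M-1}$, and $N$ has rank at most $\ell\,4^M$ with $\ell<M$. Equality of the two currents now reads

$$(t-s)F=(\tilde t-\tilde s)\tilde F,\qquad F=N\tilde D,\quad \tilde F=\tilde ND . \tag{11}$$

The ranks of $F$ and $\tilde F$ are at most the right side of (9), which we call $\rho$. Since $G>0$, neither $F(x,x)$ nor $\tilde F(x,x)$ vanishes where the rates are continuous.

The rates need not have any analytic continuation, so we continue (11) algebraically. Map each $x\in J$ to the point of $\mathbb C^d$ whose coordinates are $t$, $\tilde t$ and the values at $x$ of all the one-variable factors in $F$ and $\tilde F$. Let $Y$ be the Zariski closure of the image, that is, the common zero set of the polynomials vanishing on it. Equation (11) is polynomial in two such points. Taking the closure in one argument at a time shows that it holds on $Y\times Y$.

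Let $Y'=\{\xi\in Y:F(\xi,\xi)\neq0\}$. Suppose that $\xi_1,\dots,\xi_k\in Y'$ have the same $\tilde t$ but distinct $t$. By (11) the matrix $F(\xi_i,\xi_j)$ is diagonal and invertible, so

$$k\le\rho . \tag{12}$$

By Chevalley's theorem [15], the projection $S$ of $Y'$ to the $(t,\tilde t)$ plane is constructible: it is a finite union of sets defined by polynomial equations and inequations. It also contains infinitely many points $(e^{\kappa x},e^{\tilde\kappa x})$. There are two cases.

If $\tilde\kappa/\kappa$ is irrational, no non-zero polynomial vanishes at all these points, because a non-trivial sum of exponentials with distinct real exponents has finitely many real zeros. Then $S$ contains the complement of an algebraic curve. It therefore meets some line of constant $\tilde t$ in infinitely many points, contradicting (12).

If $\tilde\kappa/\kappa=\tilde m/m$ in lowest terms, the set of $\tau$ with $(\tau^m,\tau^{\tilde m})\in S$ is infinite and constructible, so its complement in $\mathbb C$ is finite. For some $\tau_0\neq0$ it therefore contains all the points $\tau_0e^{2\pi ij/\tilde m}$. These give a single value of $\tilde t$ and $\tilde m$ distinct values of $t$, so $\tilde m\le\rho$. Exchanging the models gives $m\le\rho$, which proves (9).

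For sufficiency, let $\tilde q/q=\tilde m/m$, and put $\tilde f(x)=\tilde t/(1+\tilde t)$ and $h=I/[\tilde f(x)-\tilde f(y)]$. With $\tau=e^{\kappa x/m}$ and $\sigma=e^{\kappa y/m}$,

$$\frac{t-s}{\tilde t-\tilde s}=\frac{\sum_{k=0}^{m-1}\tau^k\sigma^{m-1-k}}{\sum_{k=0}^{\tilde m-1}\tau^k\sigma^{\tilde m-1-k}} .$$

By (10), $h=N_1/D_1$, where $N_1$ and $D_1$ are positive and have finite rank with continuous factors. We shall realise $h$ as the conductance of a network in which each element depends on $x$ alone or on $y$ alone. The construction adapts the familiar trick of making products out of sums and reciprocals.

Fix a point $o\in J\times J$, and identify functions that agree near $o$. Let $\mathcal C$ be the class generated from the positive continuous functions of one variable by addition and by taking reciprocals. It is closed under positive scaling. By induction, each member of $\mathcal C$ and its reciprocal are conductances of series-parallel networks of the required kind.

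For continuous $u$ with $u(o)=0$, define

$$\mu(u)=\inf\{\delta>0:\delta+u\in\mathcal C\}\in[0,\infty].$$

This is subadditive and positively homogeneous, and it vanishes on functions of one variable. The identity $\delta^2-u^2=2\delta/[(\delta+u)^{-1}+(\delta-u)^{-1}]$ shows that $\mu(-u^2)\le\max\{\mu(u),\mu(-u)\}^2$. We also have

$$\pm2uv=-(u/\epsilon\mp\epsilon v)^2+u^2/\epsilon^2+\epsilon^2v^2 .$$

Letting $\epsilon\to0$ gives the rule

$$\mu(\pm u)=\mu(u^2)=0\ \text{ and }\ \mu(\pm v),\,\mu(v^2)<\infty\quad\Longrightarrow\quad\mu(\pm uv)=0 . \tag{13}$$

Applied to $u(x)$ and $v(y)$, rule (13) shows that $\mu=0$ for every finite-rank function with continuous factors that vanishes at $o$. Every such function that is instead positive at $o$ therefore lies in $\mathcal C$.

Now normalise $D_1(o)=1$, and put $u=N_1-h(o)D_1$ and $v=1/D_1-1$. Both $u$ and $u^2$ have finite rank and vanish at $o$. The three functions

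$$1+v=\frac1{D_1},\qquad 1-v=\frac{2}{1+1/(2D_1-1)},\qquad 3+v^2=\frac1{D_1^2}+2(1-v)$$

all lie in $\mathcal C$. By (13), $h-h(o)=u+uv$ has $\mu=0$, and so $h\in\mathcal C$.

To cover the whole window, choose $K>3\max h$. The local result applies equally to $h_K=N_1/(D_1-3N_1/K)$. By compactness we can divide $J$ into finitely many intervals $J_i$ so that a single network $(i,j)$ realises $h_K$ on $J_i\times J_j$. Outside these intervals we set its elements to positive constants.

Join one terminal of network $(i,j)$ to the left edge by a conductance $K$. Join its other terminal to a node $j$ by a conductance $K\mathbf 1_{J_i}(x)$, and join node $j$ to the right edge by $K\mathbf 1_{J_j}(y)$. Every node is then connected to the left edge, and exactly one branch connects the two edges. The total conductance is $(1/h_K+3/K)^{-1}=h$.

Finally, let each node be a site that holds at most one carrier of charge $\tilde q$, with all configurations having equal weight. Carriers hop either way along an internal link at a rate equal to its conductance divided by $\tilde q$. A link to an edge fills and empties its site at that rate multiplied by $\tilde f$ and $1-\tilde f$ respectively.

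Assign the $x$-dependent and constant rates to $\tilde W_L$ and the rest to $\tilde W_R$. Both satisfy detailed balance, and hence (1). The stationary state is unique because every site is connected to the left edge. As usual for symmetric exclusion [16], the blocking terms cancel in the mean current on each link, so the mean occupations obey Kirchhoff's equations with boundary values $\tilde f(x)$ and $\tilde f(y)$. The current is $h[\tilde f(x)-\tilde f(y)]=I$, which completes the proof of (III).

These imitations are tuned to one setting of the constrictions. Antidot devices have side gates [3,6], with which one barrier can be raised so that $W_L$ becomes $\lambda W_L$. Write $\mathcal F_n=-k_BT\ln Z_n$ for the free energy with $n$ carriers.

**(IV)** *Consider models with any finite number of states, in which $W_R(y)$ alone has a unique stationary distribution and*

$$\mathcal F_{n+1}+\mathcal F_{n-1}-2\mathcal F_n>k_BT\ln4\qquad(0<n<\ell). \tag{14}$$

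*Fix an $x$ at which $W_L$ contains a transition that changes $n$. Then $I_0(y)=\lim_{\lambda\to0}I/\lambda$, known on any interval and up to a constant factor, determines $q$. Explicitly, $q=\pi k_BT/d_0$, where $d_0$ is the distance from the real axis to the nearest pole of the analytic continuation of $I_0$.*

Indeed, $P\to p(y)$ as $\lambda\to0$, so $I_0=q\,n^{\mathsf T}W_L(x)p(y)$. This is a polynomial in $s=e^{\kappa y}$ of degree at most $\ell$, divided by $Z(s)$. It is not constant, since (1) and the vanishing column sums give

$$I_0'(x)=-\frac{q\kappa}{2}\sum_{i\ne j}(W_L)_{ij}\,p_j(x)\,(n_i-n_j)^2<0 .$$

Being bounded as $s\to\infty$, it must have a pole at some zero of $Z$. Condition (14) says that $Z_n^2>4Z_{n-1}Z_{n+1}$. A polynomial with positive coefficients obeying these inequalities has only real zeros [17], which must be negative. The poles of $I_0$ therefore lie at odd multiples of $\pi/\kappa$ in $\operatorname{Im}y$, including $\pm\pi/\kappa$. This proves (IV).

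In this limit the weak link samples the equilibrium occupation, much as a charge detector does in dot thermometry [18]. Locating a pole from real data is generally ill conditioned, so (IV), like (II) and (III), is a statement about exact currents. When only two charge states are accessible, however, $I_0$ has the form (3) with $b=0$. The stable formula (I) then applies with any number of excited levels and without internal relaxation.

Equation (6) plays the same role for the mean current as the edge-independent relation $S_I=2qI\coth(qV/2k_BT)$ does for the noise [12]. For Luttinger rates it is implicit in the known currents [8,9]. What is new is that it holds for arbitrary edges, together with the general form (4) and the uniqueness results. No period enters, so missed peaks do not affect it. Only $q/T$ is measured, but the same ratio $R$ at an integer filling factor supplies the electron temperature, provided this is unchanged.

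All four results assume sequential tunnelling between two reservoirs, with each barrier's rates depending only on the voltage across it. We have not bounded the corrections from cotunnelling, heating or direct gating of the barriers, which would enter through $\eta$. Within this regime, the ambiguity identified by Franklin *et al.* is real for the AB periods and the linear conductance, and it can be removed by finite-bias dc measurements on the same type of device.

[1] R.B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[2] V.J. Goldman and B. Su, Science **267**, 1010 (1995).

[3] J.D.F. Franklin, I. Zailer, C.J.B. Ford, P.J. Simpson, J.E.F. Frost, D.A. Ritchie, M.Y. Simmons and M. Pepper, Surf. Sci. **361/362**, 17 (1996).

[4] A. Kou, C.M. Marcus, L.N. Pfeiffer and K.W. West, Phys. Rev. Lett. **108**, 256803 (2012); S.M. Mills, D.V. Averin and X. Du, Phys. Rev. Lett. **125**, 227701 (2020).

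[5] D.E. Feldman and B.I. Halperin, Rep. Prog. Phys. **84**, 076501 (2021).

[6] M. Di Luca *et al.*, *Quantum Hall antidot as a fractional coulombmeter*, arXiv:2509.04209.

[7] M. Di Luca *et al.*, *Trapping e/4 quasiparticles in bilayer graphene*, arXiv:2608.27444.

[8] C. de C. Chamon and X.-G. Wen, Phys. Rev. Lett. **70**, 2605 (1993); A. Furusaki and N. Nagaosa, Phys. Rev. B **47**, 3827 (1993).

[9] A. Braggio, N. Magnoli, M. Merlo and M. Sassetti, arXiv:cond-mat/0601570; M. Merlo *et al.*, arXiv:cond-mat/0701438.

[10] K. Snizhko and V. Cheianov, arXiv:1410.2400.

[11] R. de-Picciotto *et al.*, Nature **389**, 162 (1997); L. Saminadayar *et al.*, Phys. Rev. Lett. **79**, 2526 (1997).

[12] D. Rogovin and D.J. Scalapino, Ann. Phys. **86**, 1 (1974); L.S. Levitov and M. Reznikov, Phys. Rev. B **70**, 115305 (2004).

[13] I. Safi and E.V. Sukhorukov, arXiv:1004.4746.

[14] C.W.J. Beenakker, Phys. Rev. B **44**, 1646 (1991).

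[15] J. Harris, *Algebraic Geometry: A First Course* (Springer, 1992), Lecture 3.

[16] F. Spitzer, Adv. Math. **5**, 246 (1970).

[17] J.I. Hutchinson, Trans. Amer. Math. Soc. **25**, 325 (1923); D.C. Kurtz, Amer. Math. Monthly **99**, 259 (1992).

[18] S. Gasparinetti *et al.*, arXiv:1203.5693.
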